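\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf The It\^o--McKean problem for bilateral jumping-in diffusions}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
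\end{center}

\begin{abstract}
We determine all subordinators which are inverse local times of bilateral jumping-in diffusions. They are those whose L\'evy density is smooth, is positive and satisfies two one-sided conditions at infinity; smooth coefficients correspond exactly to bounds of Gevrey order two. In contrast, we prove that the L\'evy density of a unilateral jumping-in diffusion is always quasi-analytic.
\end{abstract}

\section{Introduction}

A {\it jumping-in diffusion} moves as a one-dimensional diffusion away from the origin and leaves the origin only by jumps. Following Yamato and Yano \cite{YY}, we say that it is {\it unilateral} if it lives on $[0,\infty)$ and {\it bilateral} if it lives on $\bR$. Its inverse local time at $0$ is a subordinator. The aim of this paper is to decide which subordinators arise in this way.

We work in the natural scale. By a {\it speed measure} we mean a Radon measure $m$ on $(0,\infty)$ with full support and $\int_{(0,1]}x\,m(dx)<\infty$, so that $0$ is a regular or an exit boundary. Let $\bP^m_x$ be the law of the $\frac{d}{dm}\frac{d^+}{dx}$-diffusion started from $x$ and stopped at $0$. Let $T_y$ be its hitting time of $y$, and put $g_m(z;x)=\bE^m_x[\e^{-zT_0}]$. A {\it jumping-in measure} for $m$ is a measure $j$ on $(0,\infty)$ with
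\begin{equation}\label{C}
\int_{(0,\infty)}(1-g_m(1;x))\,j(dx)<\infty .
\end{equation}
Then
\begin{equation}\label{numj}
\nu_{m,j}(dt)=\int_{(0,\infty)}\bP^m_x[T_0\in dt]\,j(dx)
\end{equation}
is the L\'evy measure of a subordinator.

A bilateral jumping-in diffusion is built by It\^o's synthesis of excursions from two such pairs $(m_\pm,j_\pm)$, one for each half line, and a stagnancy rate $r\ge0$ at the origin. One requires $r>0$ if $j_++j_-$ is finite; see \cite{Feller,Ito,Yano,YY}. The inverse local time has drift $r$ and L\'evy measure $\nu_{m_+,j_+}+\nu_{m_-,j_-}$. The unilateral case is $j_-=0$.

\subsection{Previous study on inverse local times of diffusions}

It\^o and McKean \cite[p.~217]{IM} asked for a description of the inverse local times of diffusions without jumps. Krein's theory of strings gives the answer for generalized diffusions, whose speed measures need not have full support.

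\begin{Thm}[Knight \cite{Knight}, Kotani and Watanabe \cite{KW}]\label{Knight}
A strictly increasing subordinator is the inverse local time at $0$ of a generalized diffusion if and only if its L\'evy measure has a completely monotone density.
\end{Thm}

Hitting time distributions from a fixed starting point were studied by Yamazato \cite{Yamazato}. Each of them is the convolution of a sequence of exponential distributions and a mixture of exponential distributions. Thus both problems lead to very rigid classes of analytic densities.

\subsection{Previous study on jumping-in diffusions and random starting points}

For jumping-in diffusions, Yano \cite{Yano} obtained scaling limits of the inverse local time. Yamato and Yano \cite{YY} and Yamato \cite{Yamato} obtained its fluctuation limits and the tail of its L\'evy measure, under regular variation assumptions on $m$ or $j$. These works go from $(m,j)$ to the subordinator. We know of no counterpart of Theorem \ref{Knight} in this setting. The process is not symmetric, and $\nu_{m,j}$ is no longer described by a positive spectral measure.

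If $j$ is a probability measure, \eqref{numj} is the law of a hitting time with a random starting point. The inverse problem for this law has been studied for a {\it given} diffusion. Rogers \cite{Rogers} considered uniqueness of $j$, and Jaimungal, Kreinin and Valov \cite{JKV} considered existence for Brownian motion. For birth-and-death processes, Yamato and Yano \cite{YY2} recovered $j$ by applying differential operators to the hitting density. When the process may vary, the closest result we know is O'Cinneide's characterization \cite{OC} of the absorption times of finite Markov chains.

\subsection{Main results}

For a function $\nu$ on $(0,\infty)$ we consider the following conditions.
\begin{enumerate}
\item[(A1)] $\nu\in C^\infty(0,\infty)$ and $\nu>0$.
\item[(A2)] $\inf_{t\ge1}\nu^{(n)}(t)/\nu(t)>-\infty$ for every $n\ge1$.
\item[(A3)] For every $R>0$ there is $C$ such that $R\nu(t)\le\nu'(t)+C\nu(t-1)$ for all $t\ge2$.
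\end{enumerate}

\begin{Thm}\label{main}
Let $\eta$ be a strictly increasing subordinator with non-zero L\'evy measure. Then $\eta$ has the law of the inverse local time of a bilateral jumping-in diffusion if and only if its L\'evy measure has a density satisfying {\rm(A1)}, {\rm(A2)} and {\rm(A3)}. In this case, if the L\'evy measure is infinite, $j_+$ and $j_-$ can both be chosen infinite.
\end{Thm}

Given (A1), the other two conditions concern only the behavior as $t\to\infty$. So on a bounded time interval $(0,T]$ {\it every} smooth positive L\'evy density occurs, however wildly it behaves near $0$. Given (A1) and (A2), condition (A3) says that $\nu'(t)/\nu(t)\to\infty$ along every sequence of times along which $\nu(t)/\nu(t-1)\to\infty$. If $\nu(t+1)=O(\nu(t))$, then (A2) and (A3) together just mean that $\nu^{(n)}=O(\nu)$ at infinity for every $n$; see Remark \ref{tame}.

We also solve the problem for smooth coefficients, that is, for processes which follow $dX_t=\sigma(X_t)dB_t$ off the origin with $\sigma$ positive and $C^\infty$ on $\bR\setminus\{0\}$. Here (A2) is replaced by:
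\begin{enumerate}
\item[(A2$'$)] There is $H>0$ such that $\displaystyle\inf_{n\ge0,\ t\ge a}\frac{\nu^{(n)}(t)}{H^n(n!)^2\,\nu(t)}>-\infty$ for every $a>0$.
\end{enumerate}

\begin{Thm}\label{smooth}
Theorem \ref{main} remains true if $m_+$ and $m_-$ are required to have positive $C^\infty$ densities on $(0,\infty)$ and {\rm(A2)} is replaced by {\rm(A2$'$)}.
\end{Thm}

Since $j$ and $\nu_{m,j}$ have the same total mass, we obtain the following.

\begin{Cor}
A probability law on $(0,\infty)$ is the law of the absorption time at $0$ of a diffusion on $\bR\setminus\{0\}$, for some speed measures $m_\pm$ and some initial distribution, if and only if it has a density satisfying {\rm(A1)}, {\rm(A2)} and {\rm(A3)}. The same holds for smooth coefficients, with {\rm(A2$'$)} in place of {\rm(A2)}.
\end{Cor}

Both half lines are needed for these results, as the next theorem shows.

\begin{Thm}\label{qa}
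For every speed measure $m$ and every jumping-in measure $j$, the measure $\nu_{m,j}$ has a quasi-analytic density $\nu$. More precisely, for every $a>0$ there is a non-decreasing sequence $K_n\ge n$ such that
\[
\sum_{n\ge1}\frac1{K_n}=\infty,\qquad |\nu^{(n-1)}(t)|\le K_n^{\,n}\quad(n\ge1,\ t\ge a).
\]
In particular, if $\nu$ agrees on some interval with a function which is real analytic on $(0,\infty)$, then they agree everywhere.
\end{Thm}

For example, the sum of $\e^{-t}$ and a non-zero non-negative function in $C_c^\infty(0,\infty)$ occurs in the bilateral case but not in the unilateral case. Theorem \ref{qa} gives only a necessary condition; we do not characterize the unilateral class.

\subsection{Our strategy for the proofs}

The necessity of the conditions and Theorem \ref{qa} are derived from Yamazato's factorization. The main work is the construction. Let $\psi_m(z;\cdot)$ be the solution of $\frac{d}{dm}\frac{d^+}{dx}\psi=z\psi$ with $\psi(0)=0$ and $\psi^+(0)=1$, and write $D=d/dt$. Formally, $q(t,x)=\psi_m(D;x)u(t)$ solves the forward equation with flux $u$ at the origin. This is the formula of \cite{YY2}; series of this kind go back to Holmgren and are used in control theory \cite{MRR}. If $q\ge0$ and no mass enters from infinity, then $u$ should be a hitting density. So we look for $m$ which makes $q$ non-negative.

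A mass $1/(\lambda x)$ placed at a point $x$ very close to $0$ or to $\infty$ multiplies $\psi_m^+$ approximately by $1+z/\lambda$. (Exponential layers are stacked in a similar way, with one-way barriers, in \cite{Kw}.) After a slight smoothing of $u$, the operator $(1+D/\lambda)^i$ acts almost as the translation by $i/\lambda$, as in the Hirschman--Widder theory \cite{HW}, and therefore preserves positivity. In this way we can enlarge $m_+$ substantially at the price of a small error in $u$. We hand the error to the negative half line, enlarge $m_-$, hand the new error back, and so on. The model for this alternation is Mandelbrojt's theorem \cite{Mand} that every smooth function on a compact interval is a sum of two quasi-analytic functions. Our additional task is to keep all the positivity constraints on the whole time axis. This is where (A2) and (A3) enter.

\subsection{Outline of the paper}

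Section \ref{s:pre} collects facts on hitting densities. In Section \ref{s:nec} we prove the necessity parts and Theorem \ref{qa}. Section \ref{s:app} contains the smoothing procedure and Section \ref{s:str} the enlargement of speed measures. They are combined in Section \ref{s:suf}. Section \ref{s:rem} gives remarks and examples. Appendix \ref{s:inv} records an inversion formula for Laplace transforms.

The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{Eigenfunctions and first hitting densities}\label{s:pre}

Let $m$ be a Radon measure on $(0,\infty)$ with $\int_{(0,1]}x\,m(dx)<\infty$, not necessarily of full support. We have $\psi_m(z;x)=\int_0^x\psi_m^+(z;y)dy$, where
\begin{equation}\label{series}
\psi_m^+(z;x)=1+\sum_{k\ge1}z^k\int_{0<y_1<\dots<y_k\le x}y_1(y_2-y_1)\cdots(y_k-y_{k-1})\,m(dy_1)\cdots m(dy_k).
\end{equation}
We use three known facts. See \cite[Theorem 2.4]{Eck} for the first and \cite{IM,KW,Yamazato} for the others.
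\begin{enumerate}
\item[(F1)] Each of $\psi_m(z;x)/x$ and $\psi_m^+(z;x)$ is a product $\prod_i(1+z/\mu_i)$ with $\mu_i>0$ and $\sum_i1/\mu_i<\infty$. For the first function, the $\mu_i$ are the Dirichlet eigenvalues $\lambda_1(x)<\lambda_2(x)<\cdots$ of $-\frac{d}{dm}\frac{d^+}{dx}$ on $(0,x)$. They are non-increasing in $x$. The reciprocals of the Dirichlet eigenvalues of an interval $(l,r)$ sum to $\int_{(l,r)}\frac{(y-l)(r-y)}{r-l}m(dy)$.
\item[(F2)] Let $\ell(y)$ be the total local time of Brownian motion killed at $0$, normalized by $\bE_x[\ell(y)]=x\wedge y$. For $z>0$ put $g_m(z;x)=\bE_x[\exp(-z\int\ell\,dm)]$; for a speed measure this agrees with the earlier definition. This function is continuous and non-increasing in $x\ge0$, and
\begin{equation}\label{geq}
1-g_m(z;x)=z\int_{(0,\infty)}(x\wedge y)\,g_m(z;y)\,m(dy).
\end{equation}
\item[(F3)] If $m$ is a speed measure, there are infinitely many $\lambda_i(x)$, and there is a probability measure $\pi_x$ on $(0,\infty)$ such that
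\begin{equation}\label{fact}
g_m(z;x)=\prod_{i\ge1}\Big(1+\frac z{\lambda_i(x)}\Big)^{-1}\int\frac{\xi}{z+\xi}\,\pi_x(d\xi).
\end{equation}
This is the spectral representation of $g_m\psi_m$, the diagonal of the resolvent kernel of the killed diffusion.
\end{enumerate}

Below, $\xi_1,\xi_2,\dots$ are independent exponential variables of mean one. Densities are extended by $0$ to the negative half line.

\begin{Prop}\label{PF}
Let $0<\lambda_1\le\lambda_2\le\cdots$ with $\sum1/\lambda_i<\infty$, and let $k$ be the density of $\sum_i\xi_i/\lambda_i$. Then $k\in C^\infty(\bR)$, $k$ is positive and log-concave on $(0,\infty)$, and $\e^{\lambda_1t}k(t)$ is non-decreasing. Moreover, for $n\ge1$,
\begin{equation}\label{PFb}
\|k^{(n-1)}\|_\infty\le\|k^{(n)}\|_1\le\prod_{i\le n}(2\lambda_i),\qquad k^{(n)}\ge-(9\lambda_{8n+1})^n\,k .
\end{equation}
\end{Prop}

\begin{proof}
The derivative of the density of $\xi_i/\lambda_i$ is a measure of total variation $2\lambda_i$. This gives smoothness and the first bound. Log-concavity and the monotonicity are inherited from the factors under convolution. Positivity follows from the monotonicity, since the sum takes arbitrarily small values with positive probability.

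If $\lambda_i\le\lambda$, then $\xi_i/\lambda_i$ has the law of $\xi_i/\lambda$ plus an independent non-negative variable. By scaling, it is therefore enough to prove $\gamma^{(n)}\ge-9^n\gamma$ for $\gamma(t)=t_+^{8n}\e^{-t}$. For $t\ge n$, Leibniz's rule gives $|\gamma^{(n)}|\le(1+8n/t)^n\gamma\le9^n\gamma$. For $t>0$ we have $\gamma^{(n)}(t)=n!\,t^{7n}\e^{-t}L_n^{(7n)}(t)$, where $L_n^{(7n)}$ is the Laguerre polynomial. Its zeros are the eigenvalues of the Jacobi matrix with diagonal entries $2i+7n+1$ $(0\le i<n)$ and off-diagonal entries $\sqrt{i(i+7n)}$ $(1\le i<n)$. So they exceed $7n-2\sqrt8\,n>n$. As $L_n^{(7n)}(0)>0$, we get $\gamma^{(n)}\ge0$ on $(-\infty,n]$.
\end{proof}

Let $m$ be a speed measure. By \eqref{fact}, $T_0$ has under $\bP_x=\bP^m_x$ the density $f_x=k_x*h_x$. Here $k_x$ is as in Proposition \ref{PF} with $\lambda_i=\lambda_i(x)$, and $h_x$ is a positive non-increasing probability density. For $y\ge x$ we have $f_y=f_x*\bP_y[T_x\in\cdot\,]$, so $\e^{\lambda_1(x)t}f_y(t)$ is non-decreasing. We also have
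\begin{equation}\label{harnack}
f_x(t+s)\le C_{x,s}f_x(t)\qquad(s>0,\ t\ge s+1).
\end{equation}
Indeed, $f_x(t+s)=\int_0^tk_x(r)h_x(t+s-r)dr+\int_0^sk_x(t+s-r)h_x(r)dr$. The first term is at most $f_x(t)$. By log-concavity, the second is at most $f_x(t)\,k_x(1+s)/k_x(1)$.

Finally, let $\Sigma$ be the closed sector $\{|\arg z|\le3\pi/4\}$. On $\Sigma$ we have $|1+z|\ge(1+|z|)/3$. Integrating $1/(1+z)$ horizontally from the imaginary axis, we obtain for $\mu_i>0$ with $\sum1/\mu_i<\infty$
\begin{equation}\label{sector}
\prod_i\Big|1+\frac z{\mu_i}\Big|^{-1}\le\exp\Big(3(\Re z)_-\sum_i\frac1{\mu_i+|\Im z|}\Big)\qquad(z\in\Sigma).
\end{equation}
The right side is $\e^{o(|z|)}$ on $\Sigma$. The integral in \eqref{fact} is bounded by $3$ on $\Sigma$.

\section{Necessary conditions and quasi-analyticity}\label{s:nec}

In this section we fix a speed measure $m$ and a jumping-in measure $j\ne0$. Note that $j[x,\infty)<\infty$ for $x>0$ by \eqref{C}. Choose $x_0$ with $j[x_0,\infty)>0$ and put $\theta=\lambda_1(x_0)$. By (F1) we can fix $x<x_0$ with $\lambda_1(x)>\theta$. The strong Markov property gives
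\begin{equation}\label{dec}
\nu_{m,j}(dt)=\mu_0(dt)+(f_x*\mu_1)(t)\,dt+\Big(\int_{[x,\infty)}f_y(t)\,j(dy)\Big)dt,
\end{equation}
where
\[
\mu_0=\int_{(0,x)}\bP_y[T_0\in\cdot\,,\ T_0<T_x]\,j(dy),\qquad \mu_1=\int_{(0,x)}\bP_y[T_x\in\cdot\,,\ T_x<T_0]\,j(dy).
\]

\begin{Prop}\label{small}
We have $\int\e^{\theta t}\mu_1(dt)<\infty$, and $\mu_0$ has a smooth density $\nu_0$. For every $a>0$ there is $C$ such that
\[
\e^{\theta t}|\nu_0^{(n)}(t)|+|(f_x*\mu_1)^{(n)}(t)|\le C^{n+1}n!\qquad(n\ge0,\ t\ge a).
\]
\end{Prop}

\begin{proof}
By \eqref{C} and \eqref{geq}, $\iint_{(0,x)^2}(y\wedge y')\,j(dy)m(dy')<\infty$. In particular $\int_{(0,x)}y\,j(dy)<\infty$. Let $\tilde\psi(z;\cdot)$ be the $z$-eigenfunction on $(0,x]$ with value $0$ and slope $-1$ at $x$. Its Taylor coefficients in $z$ are non-negative, and they increase to those of $\psi_m(z;x)$ as the space variable decreases to $0$. Let $V(y,y')\le y\wedge y'$ be the Green function of $(0,x)$. The Laplace transforms of $\mu_1$ and of the function $t\mapsto\mu_0(t,\infty)$ are
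\[
\frac{1}{\psi_m(z;x)}\int_{(0,x)}\psi_m(z;y)\,j(dy),\qquad
\frac{1}{\psi_m(z;x)}\iint_{(0,x)^2}V(y,y')\tilde\psi(z;y')\,j(dy)m(dy').
\]
Since $|\psi_m(z;y)|\le(y/x)\psi_m(|z|;x)$ and $|\tilde\psi(z;y')|\le\psi_m(|z|;x)$, both integrals are entire functions bounded by $C\psi_m(|z|;x)=\e^{o(|z|)}$. The two transforms are thus holomorphic off $(-\infty,-\lambda_1(x)]$. The abscissa of convergence of the transform of a positive measure is a singularity, so both converge at $z=-\theta$.

Now use \eqref{sector} with $\mu_i=\lambda_i(x)-\theta$ and with $\mu_i=\lambda_i(x)$. It shows that the transforms of $\e^{\theta t}\mu_0(t,\infty)$ and of $f_x*\mu_1$ are $O(\e^{\eps|z|})$ on $\Sigma$ for every $\eps>0$. Proposition \ref{inv} with $R=0$ gives the estimates.
\end{proof}

Each of (A1), (A2), (A2$'$) and (A3) is preserved under sums. So the next theorem proves the necessity parts of Theorems \ref{main} and \ref{smooth}. We write
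\[
\tau(r;y)=\sum_{i\ge1}\frac1{r+\lambda_i(y)}\qquad(r\ge0,\ y>0).
\]
This is non-decreasing in $y$, and it decreases continuously to $0$ in $r$.

\begin{Thm}\label{nec}
The measure $\nu_{m,j}$ has a density $\nu$ satisfying {\rm(A1)}, {\rm(A2)} and {\rm(A3)}. If $m$ has a positive continuous density, then {\rm(A2$'$)} holds.
\end{Thm}

\begin{proof}
Step 1. By \eqref{dec}, $\nu=\nu_0+k_x*\beta$ for a finite measure $\beta$. The contribution of $j$ on $[x_0,\infty)$ shows that $\nu(t)\ge c_a\e^{-\theta t}$ for $t\ge a$. Hence (A1) holds, and by \eqref{PFb} and Proposition \ref{small},
\[
\nu^{(n)}\ge-\big(C_a^{n+1}n!+(9\lambda_{8n+1}(x))^n\big)\nu\quad\text{on }[a,\infty).
\]
This gives (A2). If $m$ has a positive continuous density, then $\lambda_n(x)=O(n^2)$ by the min-max principle, and (A2$'$) follows.

Step 2. It is enough to prove (A3) for large $t$. For $X>x$, split the last term of \eqref{dec} into $\nu_2=\int_{[x,X]}f_y\,j(dy)$ and $\nu_3=\int_{(X,\infty)}f_y\,j(dy)$, and put $\nu_1=f_x*\mu_1$. Given $R$, we shall choose $X$ so that
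\begin{equation}\label{each}
R\nu_i(t)-\nu_i'(t)\le C\nu(t-1)\quad\text{for large }t\qquad(i=0,1,2,3).
\end{equation}
For $i=0$ this follows from Proposition \ref{small}. For $i\ge1$ we have $\nu_i'\ge-\lambda_1(x)\nu_i$, so the bound $\nu_i(t)\le C\nu(t-1)$ would suffice.

For any finite measure $\beta$ on $[0,\infty)$, \eqref{harnack} gives
\begin{equation}\label{tail}
(f_y*\beta)(t)\le C(f_y*\beta)(t-1)+\|f_y\|_\infty\,\beta[t-3,\infty).
\end{equation}
As $\mu_1[t,\infty)=O(\e^{-\theta t})$, this settles $i=1$.

Next choose $L$ with $\bP_x[T_X\le L,\ T_X<T_0]>0$. For $y\in[x,X]$, the same event has at least this probability under $\bP_y$. Also $\bP_X[T_y\le1]\ge\bP_X[T_0\le1]>0$. The strong Markov property and \eqref{harnack} therefore give, uniformly in $y\in[x,X]$ and for large $t$,
\[
f_y(t)\le Cf_X(t+1)\le Cf_X(t-1-L)\le Cf_y(t-1).
\]
This settles $i=2$ for every $X$.

Step 3. We treat $i=3$. We have $\nu_3=f_X*\beta_X$ with $\beta_X=\int_{(X,\infty)}\bP_y[T_X\in\cdot\,]\,j(dy)$.

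Suppose first that $\int^\infty y\,m(dy)<\infty$. For large $X$ we have
\[
\sup_{y>X}\bE_y[T_X]=\int_{(X,\infty)}(y-X)\,m(dy)\le\frac1{2\theta}.
\]
Khasminskii's lemma gives $\sup_{y>X}\bE_y[\e^{\theta T_X}]\le2$, and \eqref{tail} applies again.

Suppose next that $\int^\infty y\,m(dy)=\infty$. By (F1) there are infinitely many disjoint bounded intervals on each of which the reciprocals of the Dirichlet eigenvalues sum to at least $1$. The function $s\mapsto s/(1+rs)$ is increasing and subadditive. So the min-max principle gives $\tau(r;X)\ge N/(1+r)$ when $(0,X)$ contains $N$ of these intervals. We may thus choose $X$ with $\tau(R+1;X)>3$.

We claim that $k_X'\ge Rk_X$ on $(-\infty,2]$. The probability density proportional to $\e^{-(R+1)t}k_X(t)$ has mean $\tau(R+1;X)$. If the claim failed, its logarithmic derivative would be at most $-1$ on $[2,\infty)$ by log-concavity, and its mean would be at most $3$. This proves the claim. For $t\ge2$, log-concavity gives
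\[
Rk_X(t)-k_X'(t)\le(R+\lambda_1(X))k_X(t)\le Ck_X(t-1).
\]
Hence $Rk_X-k_X'\le Ck_X(\cdot-1)$ on all of $\bR$. Convolution with $h_X*\beta_X$ yields \eqref{each}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qa}]
We may assume $j\ne0$. By \eqref{dec} and Proposition \ref{small}, it is enough to bound $f_{y'}^{(n-1)}$ on $[a,\infty)$ uniformly in $y'>0$. Call a pair $(R,y)$ {\it good} if $\tau(R;y)\le a/6$. Let $(R,y)$ be good and $t\ge a$.

If $y'\le y$, then \eqref{fact} and \eqref{sector} give $|g_m(z;y')|\le3\e^{a|\Re z|/2}$ on the contour $\Gamma_R$ of Appendix \ref{s:inv}. Hence $|f_{y'}^{(n-1)}(t)|\le(C_a(n+R))^n$. If $y'\ge y$, then $f_{y'}$ is the convolution of $k_y$ with a probability measure. Hence $|f_{y'}^{(n-1)}(t)|\le(2\lambda_n(y))^n$.

If there is $R$ such that $(R,y)$ is good for all $y$, the first bound allows $K_n=Cn$. Otherwise we take $K_n=C(n+L_n)$, where
\[
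L_n=\inf\{R+\lambda_n(y):(R,y)\text{ is good}\}.
\]
This sequence is non-decreasing. In the present case there are pairs with $\tau(R;y)=a/6$ and $R$ arbitrarily large. For such a pair and any $n_0$,
\[
\sum_{n>n_0}\frac1{L_n}\ge\sum_{n>n_0}\frac1{R+\lambda_n(y)}\ge\frac a6-\frac{n_0}R .
\]
So all tails of $\sum1/L_n$ are at least $a/6$, and the series diverges. By Cauchy's condensation test, $\sum1/(n+L_n)$ diverges too. The last assertion follows by applying the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hor} to a primitive of the difference of the two functions.
\end{proof}

\section{Approximation with positivity constraints}\label{s:app}

In Sections \ref{s:app}--\ref{s:suf} we fix $\nu$ satisfying (A1), (A2), (A3) and $\int_0^\infty(1\wedge t)\nu(t)dt<\infty$. We treat together the {\it general case} (Theorem \ref{main}) and the {\it smooth case} (Theorem \ref{smooth}), in which (A2$'$) is assumed.

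Fix numbers $M_k\ge(k!)^2$ such that for every $a>0$
\begin{equation}\label{M}
\min\{\nu^{(k)},\nu^{(k+1)}\}\ge-C_aM_k\,\nu\quad\text{on }[a,\infty)\qquad(k\ge0).
\end{equation}
In the general case, take $M_k$ so large that the inequality holds on $[1/(k+1),\infty)$ with constant $1$. In the smooth case, take $M_k=H^k(k!)^2$ with $H\ge1$ larger than the constant in (A2$'$).

Fix a positive $w\in C^\infty(\bR)$ with $w=1$ on $(-\infty,0]$ and $w=\nu$ on $[1,\infty)$. Then $w$ and $\nu$ are comparable on each $[a,\infty)$, $a>0$. By (A2) we can fix $\Lambda>0$ with $(\Lambda+D)w\ge0$ and $(\Lambda+D)^2w\ge0$ on $\bR$. In particular
\begin{equation}\label{back}
w(t-s)\le\e^{\Lambda s}w(t)\qquad(t\in\bR,\ s\ge0),
\end{equation}
which we use constantly. By (A3), for every $R>0$,
\begin{equation}\label{A3w}
Rw\le w'+C_R\,w(\cdot-1)\quad\text{on }\bR .
\end{equation}

\begin{Def}
For $\phi\in C^\infty(\bR)$ and a function $\omega\ge0$, we write $\phi=O^*(\omega)$ if there is $C$ such that $|\phi^{(k)}|\le C^{k+1}(k!)^{3/2}\omega$ on $\bR$ for all $k\ge0$. We denote by $\cU$ the set of functions $\alpha\nu+\phi$ on $(0,\infty)$ with $0<\alpha<1$ and $\phi=O^*(w)$.
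\end{Def}

All mollifiers and cut-off functions below are chosen to be $O^*(1)$, that is, of Gevrey order $3/2$. Multiplication by such a function preserves $O^*(\omega)$. If $u\in\cU$, then $\nu-u\in\cU$. For $u\in\cU$ and $a>0$ there is $C$ such that on $[a,\infty)$, for all $k\ge0$,
\begin{equation}\label{U}
\min\{u^{(k)},u^{(k+1)}\}\ge-CM_kw,\qquad|u^{(k)}|\le CM_k\,w(\cdot+1).
\end{equation}
The first bound comes from \eqref{M}. It implies $u^{(k)}(t)\le u^{(k)}(t+s)+CM_kw(t+1)$ for $0\le s\le1$. Averaging in $s$ against a mollifier and integrating by parts $k$ times, we get the second.

For a power series $P(z)=\sum p_kz^k$ put $\|P\|=\sum|p_k|M_k$ and $P(D)u=\sum p_ku^{(k)}$. If $\|P\|<\infty$ and $u\in\cU$, this series converges absolutely by \eqref{U}, both locally uniformly and in $L^1[a,\infty)$. This and the $O^*$ bounds justify all termwise operations below.

\begin{Def}
A family $\cP$ of entire functions is {\it admissible} if the following hold:
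\begin{enumerate}
\item every $P\in\cP$ is a possibly empty product $\prod_i(1+z/\mu_i)$ with all $\mu_i>\Lambda$;
\item $\inf_{P\in\cP}P(-\Lambda)>0$, and $\sup_{P\in\cP}\|z^lP\|<\infty$ for every $l\ge0$.
\end{enumerate}
We write $\cP u\succ0$ on $[a,\infty)$ if there is $c>0$ such that $P(D)u\ge cw$ on $[a,\infty)$ for all $P\in\cP$.
\end{Def}

The first proposition says that a steep rise of $w$ cannot stop abruptly.

\begin{Prop}\label{steep}
For every $\eps>0$ and $d\in(0,1]$ there is $A>0$ such that $w(t)>Aw(t-2)$ implies $w(t)\le\eps w(t+d)$.
\end{Prop}

\begin{proof}
Take $R>0$ with $\e^{-Rd}\le\eps$. If $w(t)>\eps w(t+d)$, then $w'(s)\le Rw(s)$ for some $s\in[t,t+1]$. By \eqref{A3w} with $R+1$, we get $w(s)\le Cw(s-1)$. The function $\e^{\Lambda t}(w'+\Lambda w)$ is non-negative and non-decreasing, so
\[
w'(s-1)\le\e^\Lambda(R+\Lambda)w(s)\le R'w(s-1),
\]
where $R'$ depends only on $R$. Repeating this twice, we get $w(s)\le Cw(s-3)$. By \eqref{back}, $w(t)\le C\e^{2\Lambda}w(t-2)$.
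\end{proof}

The second one provides correction terms which restore positivity.

\begin{Prop}\label{margin}
Let $\cP$ be admissible and $d>0$. There is a smooth function $E\ge0$, vanishing on $(-\infty,0]$, with the following property. If $\omega\ge0$ and $\e^{\Lambda t}\omega(t)$ is non-decreasing on $\bR$, then
\[
E*\omega=O^*(\omega),\qquad P(D)(E*\omega)\ge\omega(\cdot-d)\quad(P\in\cP).
\]
The constant in $O^*$ does not depend on $\omega$.
\end{Prop}

\begin{proof}
Let $G$ be the density of $\sum_i\xi_i/i^{3/2}$. By \eqref{PFb}, $\|G^{(n)}\|_1\le2^n(n!)^{3/2}$ and $G^{(n)}\ge-(Cn^{3/2})^nG$. Put $E(t)=\e^{-\Lambda t}G(\eps t)$ with $0<\eps\le1$. Then $\int|E^{(k)}(t)|\e^{\Lambda t}dt\le\eps^{-1}(\Lambda+2)^k(k!)^{3/2}$, which gives the first assertion.

For $P=\sum p_kz^k\in\cP$, write $P(z-\Lambda)=\sum q_nz^n$. By admissibility, $q_n\ge0$ and $q_0\ge c$. Moreover
\[
\sum_{n\ge1}q_n(Cn^{3/2})^n\le\sum_kp_k(\Lambda+Ck^{3/2})^k\le C'\|P\| .
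\]
So for small $\eps$, uniformly in $P$,
\[
P(D)E(t)=\e^{-\Lambda t}\sum_nq_n\eps^nG^{(n)}(\eps t)\ge(c-\eps C'\|P\|)E(t)\ge\tfrac c2E(t).
\]
Since $E*\omega\ge\e^{-\Lambda d}\omega(\cdot-d)\int_0^dE$, it remains to multiply $E$ by a constant.
\end{proof}

We come to the main step. Note that the global error estimate in (i) is one-sided.

\begin{Thm}\label{approx}
Let $0<b<a\le1$ and $\delta>0$. Let $u\in\cU$ be positive on $(0,\infty)$, and let $\cP$ be admissible with $\cP u\succ0$ on $[a,\infty)$. Then there are $v\in\cU$ and an integer $\lambda>\max\{\Lambda,1/a\}$ such that the following hold:
\begin{enumerate}
\item $(u-v)^{(k)}\ge-\delta M_kw$ on $[b,\infty)$ for all $k\ge0$, and $|u-v|\le\delta$ on $[b,1]$;
\item $\cP'v\succ0$ on $[b,\infty)$, where $\cP'$ is the admissible family
\[
\cP'=\{(1+z/\lambda)^i:0\le i\le2\lambda\}\cup\{(1+z/\lambda)^iP:P\in\cP,\ a\lambda\le i\le2\lambda\}.
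\]
\end{enumerate}
\end{Thm}

\begin{proof}
Call a function {\it small} if it satisfies the bounds required of $u-v$ in (i), with $\delta/5$ in place of $\delta$. A function which is $O^*(\eps w)$, with a constant independent of $\eps$, is small for small $\eps$.

Step 1: Delay. Let $0<d<b/12$, and let $\rho\ge0$ be a mollifier of integral one supported in $[5d,6d]$. Put $u_1=\rho*(u1_{[b/2,\infty)})$. Then
\[
u_1\ge0,\qquad u_1=O^*(w(\cdot-5d)),\qquad P(D)u_1\ge0\ \text{ on }[a+b/2,\infty)\quad(P\in\cP).
\]
For $t\ge b$, \eqref{U} gives
\[
(u-u_1)^{(k)}(t)=\int\rho(s)\int_{t-s}^tu^{(k+1)}(r)\,dr\,ds\ge-Cd\,M_kw(t),
\]
with $C$ independent of $d$ and $k$. Also $|u-u_1|\le Cd$ on $[b,1]$. Fix $d$ so that $u-u_1$ is small.

Step 2: Removal of the steep part. For $\eps>0$ take $A$ from Proposition \ref{steep}, and put
\[
S=\{t:w(t-4d)>Aw(t-4d-2)\},\qquad\omega=\min\{\eps w,\ Aw(\cdot-2)\}.
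\]
In this step the constants do not depend on $\eps$ or $A$. If $|t-s|<d$, then \eqref{back} and Proposition \ref{steep} give
\begin{align}
w(t-5d)&\le Cw(s-4d)\le C\eps w(s-3d)\le C\eps w(t-2d)&&(s\in S),\label{nearS}\\
w(t-5d)&\le Cw(s-4d)\le CAw(s-4d-2)\le CAw(t-2d-2)&&(s\notin S).\label{nearSc}
\end{align}
Let $\zeta$ be the convolution of $1_{\bR\setminus S}$ with the translate of $\rho$ supported in $[-d/2,d/2]$. It equals $1$ near every point at distance at least $d$ from $S$. It equals $0$ near every point at distance at least $d$ from $\bR\setminus S$. Hence
\[
(1-\zeta)u_1=O^*(\eps w),\qquad\zeta u_1=O^*(Aw(\cdot-2)).
\]
At all remaining points both \eqref{nearS} and \eqref{nearSc} apply. Therefore
\[
|P(D)(\zeta u_1)-\zeta P(D)u_1|\le C_1\,\omega(\cdot-2d)\quad\text{on }\bR\qquad(P\in\cP).
\]
Take $E$ from Proposition \ref{margin} for $\cP$ and $2d$, and put $u_2=\zeta u_1+C_1E*\omega$. Then $u_1-u_2=O^*(\eps w)$. Fix $\eps$ so that this difference is small. We have $P(D)u_2\ge\zeta P(D)u_1$, and $w$ is bounded on $(-\infty,2]$. Thus
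\begin{equation}\label{u2}
u_2\ge0,\qquad u_2=O^*(w(\cdot-2)),\qquad P(D)u_2\ge-C1_{(-\infty,a+b/2)}\quad(P\in\cP).
\end{equation}

Step 3: Smoothing. For a large integer $\lambda$ and $0\le i\le2\lambda$, put
\[
Y_i=2-(\xi_1+\dots+\xi_{2\lambda-i})/\lambda .
\]
Then $Y_i\le2$ and $\bE[Y_i]=i/\lambda$. Since $-\log(1-x)-x\le x^2$ for $|x|\le1/2$, we have
\begin{equation}\label{chernoff}
\bE\big[\exp(\sqrt\lambda\,|Y_i-i/\lambda|)\big]\le2\e^2\qquad(\lambda\ge4).
\end{equation}
Put $u_3(t)=\bE[u_2(t+Y_0)]$. By \eqref{u2} and \eqref{back}, $u_3=O^*(w)$ and
\[
|(u_3-u_2)^{(k)}|\le CM_k\,\bE\big[|Y_0|\e^{\Lambda|Y_0|}\big]\,w,
\]
with $C$ independent of $\lambda$ and $k$. By \eqref{chernoff}, $u_2-u_3$ is small for large $\lambda$.

The operator $1+D/\lambda$ inverts convolution with the density of $\xi_1/\lambda$. Hence
\[
(1+D/\lambda)^iu_3(t)=\bE[u_2(t+Y_i)]\ge0\qquad(0\le i\le2\lambda).
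\]
For $P\in\cP$, $a\lambda\le i\le2\lambda$ and $t\ge b$, \eqref{u2} and \eqref{chernoff} give
\[
(1+D/\lambda)^iP(D)u_3(t)\ge-C\,\bP[\,i/\lambda-Y_i>t-b/2\,]\ge-C\e^{-\sqrt\lambda\,t/2}.
\]
Fix $\phi_0=O^*(w)$ equal to $\e^{-\Lambda t}$ for $t\ge0$. Fix $\delta_1>0$ so that $-\delta_1\phi_0$ is small. For $Q\in\cP'$ and $t>0$ we have $Q(D)\phi_0(t)=Q(-\Lambda)\e^{-\Lambda t}\ge c\,\e^{-\Lambda t}$, with $c$ independent of $\lambda\ge2\Lambda$. We can therefore fix $\lambda$ so large that $u_2-u_3$ is small and $u_4=u_3+\delta_1\phi_0$ satisfies
\[
Q(D)u_4\ge0\quad\text{on }[b,\infty)\qquad(Q\in\cP').
\]

Step 4: Strict positivity. Let $Q=\sum q_kz^k\in\cP'$. The $q_k$ are elementary symmetric functions of positive numbers, so $q_{k+1}\le q_1q_k$. Hence $\sum_{k\ge2}q_kM_k\le q_1\|zQ\|$. Recall that $u=\alpha\nu+O^*(w)$ with $\alpha>0$. By \eqref{U} and \eqref{A3w} we obtain, on $[b,\infty)$ and uniformly in $Q$,
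\[
Q(D)u\ge u+q_1(u'-Cw)\ge u+q_1(\alpha w'-C'w)\ge u-C_2\,w(\cdot-1).
\]
Take $\tilde E$ from Proposition \ref{margin} for $\cP'$ and $d=1$. For $0<\delta_2<1$ put
\[
v=(1-\delta_2)u_4+\delta_2(u+C_2\tilde E*w).
\]
Then $v=\delta_2\alpha\nu+O^*(w)$ belongs to $\cU$, and $Q(D)v\ge\delta_2u\ge cw$ on $[b,\infty)$. This is (ii). Finally,
\[
u-v=(1-\delta_2)(u-u_4)-\delta_2C_2\tilde E*w .
\]
Here $u-u_4$ is a sum of four small functions, and the last term is small for small $\delta_2$. This gives (i).
\end{proof}

\section{Construction of speed measures}\label{s:str}

In the general case, let $\cS$ be the set of finitely supported finite measures on $(0,\infty)$. In the smooth case, put $\sigma_0=1/(2\sqrt H)$ and let $\cS$ be the set of measures with a density $m'\in C_c^\infty(0,\infty)$ such that $\int\sqrt{m'(x)}\,dx<\sigma_0$. For $m\in\cS$ put
\[
\cP(m)=\{\psi_m^+(\cdot\,;x):x\ge0\},\qquad B_m=\psi_m^+(\cdot\,;\infty).
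\]
We write $P\preceq Q$ if $Q-P$ has non-negative Taylor coefficients. By \eqref{series}, $1\in\cP(m)$ and $1\preceq P\preceq B_m$ for all $P\in\cP(m)$.

We claim that $\|z^lB_m\|<\infty$ for all $l$. In the general case $B_m$ is a polynomial. In the smooth case, let $r>0$, $\kappa=\sqrt{m'+\eps}$ and $Z=\psi_m^+(r;\cdot)+\sqrt r\,\kappa\,\psi_m(r;\cdot)$. Then $Z(0)=1$ and $Z'\le(\sqrt r\,\kappa+|\kappa'|/\kappa)Z$. Taking $\eps$ small, we see that $F=B_m$ satisfies
\begin{equation}\label{type}
F(r)\le C\e^{\sigma\sqrt r}\quad(r>0)\qquad\text{for some }\sigma<\sigma_0 .
\end{equation}
If $F\succeq0$ satisfies \eqref{type}, the choice $\sqrt r=2k/\sigma$ bounds its $k$-th coefficient by $C(\e\sigma/(2k))^{2k}$. Since $\e^2\sigma_0^2H/4<1$, it follows that $\|z^lF\|<\infty$ for all $l$. This proves the claim.

\begin{Def}
We say that $m\in\cS$ and $u\in\cU$ are {\it compatible} on $[a,\infty)$ if $\cP(m)$ is admissible and $\cP(m)u\succ0$ on $[a,\infty)$.
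\end{Def}

\begin{Prop}\label{open}
Let $\cQ$ be admissible, $v\in\cU$, $b>0$ and $\cQ v\succ0$ on $[b,\infty)$. There is $\eps>0$ with the following property. Let $m\in\cS$, and suppose that for every $P\in\cP(m)$ there is $Q$ in the convex hull of $\cQ$ with
\[
(1-\eps)Q\preceq P,\qquad\|P-Q\|\le\eps .
\]
Then $m$ and $v$ are compatible on $[b,\infty)$.
\end{Prop}

\begin{proof}
The series $P-(1-\eps)Q$ has non-negative coefficients and norm at most $C\eps$. By \eqref{U}, $P(D)v\ge((1-\eps)c-C\eps)w$ on $[b,\infty)$. On $[-\Lambda,0]$ we have $Q\ge c$ and $|P-Q|\le C\eps$, so $P\ge c/2$ there for small $\eps$. Together with (F1) and $P\preceq B_m$, this shows that $\cP(m)$ is admissible.
\end{proof}

\begin{Prop}\label{tiny}
If $m$ and $u$ are compatible on $[a,\infty)$ and $\mu\in\cS$, then $m+\eps\mu$ and $u$ are compatible on $[a,\infty)$ for all small $\eps>0$.
\end{Prop}

\begin{proof}
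For small $\eps$ we have $m+\eps\mu\in\cS$. By \eqref{series},
\[
0\preceq\psi^+_{m+\eps\mu}(\cdot\,;x)-\psi_m^+(\cdot\,;x)\preceq B_{m+\eps\mu}-B_m .
\]
The norm of the right side tends to $0$ by dominated convergence. Apply Proposition \ref{open}.
\end{proof}

For $\lambda\ge1$, $p>0$ and $0<s<1$, let $\mu_{p,s}$ be a measure supported in $[p,(1+s)p]$ with $\int y\,\mu_{p,s}(dy)=1/\lambda$. We take a point mass at $p$ in the general case, and a measure with a $C_c^\infty$ density in the smooth case.

\begin{Prop}\label{block}
Let $m\in\cS$ with $\cP=\cP(m)$ admissible. Let $a,b,v,\lambda$ satisfy {\rm(ii)} of Theorem \ref{approx}, and put $N=\lceil a\lambda\rceil$. Then for all small $s$, the measure
\[
m_s=\sum_{l=1}^N\mu_{s^l,s}+m+\sum_{l=1}^{2\lambda-N}\mu_{s^{-l},s}
\]
belongs to $\cS$ and is compatible with $v$ on $[b,\infty)$.
\end{Prop}

\begin{proof}
In the smooth case, Schwarz's inequality gives $\int\sqrt{\mu_{p,s}'}\le\sqrt{s}$. So $m_s\in\cS$ for small $s$ in both cases.

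Suppose that $m_1$ is supported in $(0,x']$ and $m_2$ in $[x'',\infty)$, where $x'<x''$. In \eqref{series} for $m_1+m_2$, at most one factor $y_{i+1}-y_i$ links the two supports. It lies between $(1-x'/x'')y_{i+1}$ and $y_{i+1}$. Hence, at every $x$,
\[
(1-x'/x'')\,\psi^+_{m_1}\psi^+_{m_2}\preceq\psi^+_{m_1+m_2}\preceq\psi^+_{m_1}\psi^+_{m_2}.
\]
For consecutive summands of $m_s$ the ratio $x'/x''$ is $O(s)$. Fix $x$, put $P=\psi^+_{m_s}(\cdot\,;x)$, and let $\Pi$ be the product of the functions $\psi^+(\cdot\,;x)$ of the $2\lambda+1$ summands. Then $(1-Cs)\Pi\preceq P\preceq\Pi$, with $C$ independent of $x$ and $s$.

For each new summand, $\psi^+(z;x)=1+tz/\lambda+W(z)$, where $0\le t\le1$ and $W\succeq0$ collects the terms of degree at least $2$. In the general case $W=0$, and we put $W_*=0$ and $s_0=1$. In the smooth case, the inequality of arithmetic and geometric means bounds the integrand in \eqref{series} by $y_1\cdots y_k\,(s/(k-1))^{k-1}$. So for $s\le s_0$,
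\[
W\preceq\frac s{s_0}W_*,\qquad W_*(z)=\sum_{k\ge2}\frac{s_0^{k-1}z^k}{k!\,(k-1)!},\qquad W_*(r)\le r\e^{2\sqrt{s_0r}}.
\]
We fix $s_0$ so small that $F=(1+z+W_*)^{2\lambda}B_m$ satisfies \eqref{type}. Then $\|F\|<\infty$ in both cases.

Let $Q$ be obtained from $\Pi$ by dropping all the terms $W$. Then
\[
(1-Cs)Q\preceq P\preceq Q+(s/s_0)F .
\]
We have $t=1$ for the summands to the left of $x$ and $t=0$ for those to its right, which leaves at most one other value of $t$. If $\psi_m^+(\cdot\,;x)\ne1$, all the first $N$ summands lie to the left of $x$. Therefore $Q$ lies in the convex hull of $\cP'$, and Proposition \ref{open} applies for small $s$.
\end{proof}

\section{Construction of bilateral jumping-in diffusions}\label{s:suf}

We first show that a compatible function is a hitting density up to a flux from infinity.

\begin{Prop}\label{flux}
Let $m\in\cS$ and $u\in\cU$ be compatible on $[a,\infty)$. Then there is a finite measure $j$ on $(0,\infty]$ such that for all $z>0$
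\[
0\le\int_0^\infty(1-\e^{-zt})u(a+t)\,dt-\int_{(0,\infty]}(1-g_m(z;x))\,j(dx)\le j\{\infty\}\,g_m(z;\infty).
\]
\end{Prop}

\begin{proof}
For $t\ge0$ put $F(t,x)=\psi_m^+(D;x)u(a+t)$ and $q(t,x)=\int_0^xF(t,y)dy$. Both are non-negative. Since $\psi_m^+(z;x)=1+z\int_{(0,x]}\psi_m(z;y)m(dy)$, we have
\[
F(t,x)=u(a+t)+\int_{(0,x]}\partial_tq(t,y)\,m(dy).
\]
By \eqref{U}, $F$, $q$ and $\partial_tq$ are integrable in $t$, uniformly for bounded $x$. Put
\[
j(dx)=q(0,x)\,m(dx)\ \text{ on }(0,\infty),\qquad j\{\infty\}=\int_0^\infty F(t,\infty)\,dt .
\]
Denote Laplace transforms in $t$ at $z\ge0$ by hats. As measures in $x$, $d\hat q=\hat F\,dx$ and $d\hat F=z\hat q\,dm-dj$. Let $g=g_m(z;\cdot)$, with $g=1$ for $z=0$. By \eqref{geq}, $dg^+=zg\,dm$, and $g^+=0$ to the right of the support of $m$. Hence $d(g\hat F-g^+\hat q)=-g\,dj$. Integrating over $(0,\infty)$ gives
\[
\int_0^\infty\e^{-zt}u(a+t)\,dt=\int_{(0,\infty)}g\,dj+g(\infty)\hat F(\infty).
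\]
Subtract this from the same identity for $z=0$, and use $0\le\hat F(\infty)\le j\{\infty\}$.
\end{proof}

\begin{proof}[Proof of the sufficiency parts of Theorems \ref{main} and \ref{smooth}]
We take $r$ to be the drift of $\eta$. It remains to write $\nu(t)dt=\nu_{m_+,j_+}(dt)+\nu_{m_-,j_-}(dt)$.

Step 1: The alternating construction. We define $a_n\in(0,2^{1-n}]$, $m_{\pm,n}\in\cS$ and $u_{\pm,n}\in\cU$ with the following properties:
\begin{enumerate}
\item $u_{\pm,n}>0$ and $u_{+,n}+u_{-,n}=\nu$ on $(0,\infty)$, and $u_{\pm,n}/\nu$ are constant near $0$;
\item $m_{\pm,n}$ and $u_{\pm,n}$ are compatible on $[a_n,\infty)$.
\end{enumerate}
Start with $a_1=1$, $m_{\pm,1}=0$ and $u_{\pm,1}=\nu/2$. Given stage $n$, put $a=a_n$ and choose $b=a_{n+1}\in(0,a_n/2]$. If $\int\nu=\infty$, we choose $b$ so small that $\int_b^au_{\pm,n}\ge1$, which is possible by (i).

First we add a measure $\eps_n\mu_n$ to both $m_{\pm,n}$. In the general case $\mu_n$ is the unit mass at the $n$-th positive rational number. In the smooth case $\mu_n\in\cS$ has a density which is positive on $[2^{-n},2^{1-n}]\cup[2^{n-1},2^n]$ and, for $n\ge3$, vanishes on $[2^{2-n},2^{n-2}]$. By Proposition \ref{tiny} we can choose $\eps_n>0$ so that (ii) is kept and $\eps_n\int(1+x)\mu_n(dx)\le2^{-n}$. Call the current objects $m_\pm$ and $u_\pm$.

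Next we apply Theorem \ref{approx} to $u_+$ and $\cP(m_+)$, with $\delta\le2^{-n-1}$. We obtain $v=\alpha\nu+\phi$ and $\lambda$. For $P\in\cP(m_-)$,
\[
P(D)(\nu-v)=P(D)u_-+P(D)(u_+-v)\ge P(D)u_--\delta\|P\|w\quad\text{on }[b,\infty).
\]
So if $\delta$ is small enough, $m_-$ and $\nu-v$ are compatible on $[a,\infty)$, and $0<v<\nu$ on $[b,\infty)$. By continuity, $0<v<\nu$ on $[b',\infty)$ for some $b'\in(0,b)$. Let $0\le\zeta\le1$ be a cut-off function equal to $0$ on $(-\infty,b']$ and to $1$ on a neighborhood of $[b,\infty)$. We replace $u_+$ by
\[
\alpha\nu+\zeta\phi=(1-\zeta)\alpha\nu+\zeta v,
\]
and $u_-$ by $\nu$ minus this function. We replace $m_+$ by the measure of Proposition \ref{block}, with $s<\min\{2^{-n-1},1/(2\lambda)\}$. Now (i) holds, the pair with sign $+$ is compatible on $[b,\infty)$, and the pair with sign $-$ is compatible on $[a,\infty)$.

Finally we repeat the last paragraph with the signs exchanged and the same $a$ and $b$. This time we take $\delta$ so small that the pair with sign $+$ stays compatible on $[b,\infty)$. This completes stage $n+1$. Note that $|u_{\pm,n+1}-u_{\pm,n}|\le2^{-n}$ on $[a_{n+1},1]$.

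Step 2: The limits. The measures $m_{\pm,n}$ increase to measures $m_\pm$. At stage $n$, Proposition \ref{block} adds to each of them two parts:
\begin{itemize}
\item a measure on $(0,2^{-n}]$, with mass at least $1$ and first moment $N/\lambda\le2a_n$;
\item a measure on $[2^n,\infty)$, with first moment $2-N/\lambda\ge1$.
\end{itemize}
Together with the choice of $\eps_n\mu_n$, this shows that $m_\pm$ are speed measures with
\begin{equation}\label{ends}
m_\pm(0,y]=\infty\quad(y>0),\qquad\int_{[1,\infty)}y\,m_\pm(dy)=\infty .
\end{equation}
In the smooth case the sum is locally finite, so $m_\pm$ have positive $C^\infty$ densities.

Along a subsequence, $u_{\pm,n}/\nu$ converge weakly$^*$ in $L^\infty(0,\infty)$. Call the limits $\nu_\pm/\nu$. Then $\nu_\pm\ge0$ and $\nu_++\nu_-=\nu$. If $\int\nu=\infty$, then $\int_{a_{n+1}}^{a_n}\nu_\pm\ge1-2^{1-n}$, so both $\nu_\pm$ have infinite mass.

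Step 3: The jumping-in measures. We treat the sign $+$; the other one is the same. Write $m_n=m_{+,n}$, $g_n=g_{m_n}$ and $g=g_{m_+}$. Let $j_n$ be given by Proposition \ref{flux} for $m_n$, $u_{+,n}$ and $a_n$. Put
\[
\chi(z)=\int_0^\infty(1-\e^{-zt})\nu(t)\,dt,\qquad\chi_n(z)=\int_0^\infty(1-\e^{-zt})u_{+,n}(a_n+t)\,dt .
\]
Then $\chi_n\le\chi$, and along the subsequence $\chi_n(z)\to\chi_+(z):=\int_0^\infty(1-\e^{-zt})\nu_+(t)\,dt$.

By \eqref{geq} and \eqref{ends}, $g(z;\infty)=0$. By (F2), $g_n(z;x)\downarrow g(z;x)$. These functions are monotone in $x$, so the convergence is uniform on $[0,\infty]$. Proposition \ref{flux} gives $(1-g_n(1;x))\,j_n[x,\infty]\le\chi(1)$. Hence $j_n[x,\infty]$ is bounded for each $x>0$. Along a further subsequence, $j_n$ converges vaguely on $(0,\infty]$ to a measure $j_+$. The error term $j_n\{\infty\}g_n(z;\infty)$ tends to $0$.

We check that nothing is lost at $0$. Given $z>0$, choose $y_0>0$ with $g(z;y_0)\ge1/2$, and put $I_n(x)=\int_{(0,y_0]}(x\wedge y)\,m_n(dy)$. By \eqref{geq}, $y_0\int_{(y_0,\infty)}g_n(1;y)\,m_n(dy)\le1$. So for $x\le y_0$,
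\[
1-g_n(z;x)\ge zI_n(x)/2,\qquad1-g_n(1;x)\le I_n(x)+x/y_0 .
\]
By \eqref{ends} there is $\delta\in(0,y_0)$ with $m_n[\delta,y_0]\ge1/y_0$ for large $n$. Then $I_n(x)\ge x/y_0$ for $x\le\delta$, and therefore
\[
\limsup_{n\to\infty}\int_{(0,\delta]}(1-g_n(1;x))\,j_n(dx)\le\frac{4\chi(z)}z .
\]
The right side tends to $0$ as $z\to\infty$. Thus the left side tends to $0$ as $\delta\to0$. The same holds with any $z>0$ in place of $1$, because $1-g_n(z;x)\le(z\vee1)(1-g_n(1;x))$.

We may now pass to the limit in Proposition \ref{flux}:
\[
\chi_+(z)=\int_{(0,\infty]}(1-g(z;x))\,j_+(dx)\qquad(z>0).
\]
Letting $z\to0$ gives $j_+\{\infty\}=0$, and $z=1$ gives \eqref{C}. A Laplace exponent determines its L\'evy measure, so $\nu_+(t)dt=\nu_{m_+,j_+}(dt)$. In particular $j_+$ has total mass $\int\nu_+$. The proof is complete.
\end{proof}

\section{Remarks and examples}\label{s:rem}

\begin{Rem}\label{tame}
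If $\nu$ satisfies (A1) and $\nu^{(n)}=O(\nu)$ at infinity for all $n$, then (A2) and (A3) clearly hold. Conversely, (A1) and (A2) imply $\nu^{(n)}(t)=O(\nu(t+1))$, by the proof of \eqref{U}. This gives the simplified form of the conditions stated in the introduction. In the same way, (A2$'$) implies that $\nu$ is of Gevrey order two on compact intervals. So Theorem \ref{smooth} describes a strictly smaller class than Theorem \ref{main}.
\end{Rem}

\begin{Rem}
Condition (A3) does not follow from the others. Let $G$ be as in the proof of Proposition \ref{margin}, and put $\nu(t)=\e^{-t}+\sum_{i\ge1}2^{-i}G(t-i^3)$. Then (A1) and (A2$'$) hold by \eqref{PFb}. We have $G(t)=O(\e^{-t})$, and $G'\le CG$ on $[1,\infty)$. So at $t=i^3+1$,
\[
\nu(t)\ge2^{-i}G(1),\qquad\nu'(t)\le C\nu(t),\qquad\nu(t-1)=O(\e^{-i^2}).
\]
Hence (A3) fails.
\end{Rem}

\begin{Rem}
Reflection at the origin adds a completely monotone function to the L\'evy density. A non-zero completely monotone $\nu$ is decreasing and log-convex. For $t\ge a$ it satisfies $|\nu^{(n)}(t)|\le(2/a)^nn!\,\nu(t-a/2)\le C_a(2/a)^nn!\,\nu(t)$, so (A1), (A2$'$) and (A3) hold. These conditions are preserved under sums. Therefore neither reflection nor any finite number of further half lines produces new inverse local times.
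\end{Rem}

\begin{Rem}
The fluctuation limits found in \cite{YY,Yamato} are stable processes. Without regular variation, jumping-in diffusions fluctuate as freely as general subordinators. Let $S$ be any subordinator, with L\'evy measure $\Pi$, and put
\[
\nu(t)=\frac{\e^{-t}}t+\int_{(1,\infty)}\frac{\Pi(ds)}{\pi\cosh(t-s)}\qquad(t>0).
\]
By Cauchy's estimates, $\nu$ satisfies (A1), (A2$'$) and (A3). The second term arises by replacing each jump $s>1$ of $S$ by $(s+Y)_+$, with independent variables $Y$ of density $1/(\pi\cosh y)$. So the inverse local time $\eta$ given by Theorem \ref{smooth} can be coupled with $S$ so that $\eta-S$ is a L\'evy process of finite variance. After centering, $\eta(\gamma\,\cdot)$ and $S(\gamma\,\cdot)$ then have the same limits along any sequence $\gamma\to\infty$, under any normalization of larger order than $\sqrt\gamma$.
\end{Rem}

\appendix
\section{Appendix: An inversion formula for Laplace transforms}\label{s:inv}

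For $R\ge0$, let $\Gamma_R$ be the upward contour which consists of the segment $[-iR,iR]$ and the two rays $\{-s\pm i(R+s):s\ge0\}$. Thus $\Gamma_0=\partial\Sigma$.

\begin{Prop}\label{inv}
Let $\mu$ be a finite measure on $[0,\infty)$. Suppose that its Laplace transform $F$ extends continuously to $\Sigma$, is holomorphic in the interior, and is $O(\e^{\eps|z|})$ on $\Sigma$ for every $\eps>0$. Then $\mu$ has a smooth density $f$ on $(0,\infty)$. If $a>0$, $R\ge0$ and $|F(z)|\le K\e^{a|\Re z|/2}$ on $\Gamma_R$, then
\[
|f^{(n-1)}(t)|\le K\,(C_a(n+R))^n\qquad(n\ge1,\ t\ge a),
\]
where $C_a$ depends only on $a$.
\end{Prop}

\begin{proof}
For $\delta>0$, the measure with transform $F(z)(1+\delta z)^{-2}$ has a density given by an absolutely convergent inversion integral along the imaginary axis. Fix $t>0$. In each of the two wedges $\pi/2\le\pm\arg z\le3\pi/4$, the function $\e^{zt}F(z)$ is of exponential type and bounded on the edges. By the Phragm\'en--Lindel\"of theorem it is bounded there. So we can move the contour to $\Gamma_0$ and then let $\delta\to0$. The integrand decays exponentially between the rays of $\Gamma_0$ and those of $\Gamma_R$. Hence $\mu$ has a smooth density on $(0,\infty)$, and
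\[
f^{(n-1)}(t)=\frac1{2\pi i}\int_{\Gamma_R}z^{n-1}\e^{zt}F(z)\,dz .
\]
For $t\ge a$, the modulus is at most $KR^n+K\int_0^\infty(R+2s)^{n-1}\e^{-as/2}ds$. This gives the stated bound.
\end{proof}

\end{document}
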